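# The Chudnovsky–Nevo Conjecture on stable sets is false from dimension three on

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flag triangulations of $S^3$ with $n$ vertices are constructed in which every stable set has at most $n^{1/2+o(1)}$ elements. Hence the conjecture of Chudnovsky and Nevo, which predicts stable sets of linear size, is false for spheres of every dimension greater than two. The exponent $1/2$ is shown to be optimal in dimensions three and four. Repeated edge subdivision also gives convex counterexamples.

*2020 Mathematics Subject Classification:* 05E45, 05C69, 52B05.
*Key phrases:* flag complex, stable set, edge subdivision, Ramsey graph.

---

Call a set of vertices of a simplicial complex $X$ *stable* if it contains no edge. Let $\alpha(X)$ be the largest size of such a set, and put
$$\alpha(d,n):=\min\{\alpha(X)\mid X \text{ is a flag triangulation of } S^{d-1} \text{ with } n \text{ vertices}\}.$$

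How fast does $\alpha(d,n)$ grow when $d$ is fixed? The answer is known for

- polygons, where $\alpha(2,n)=\lfloor n/2\rfloor$, and
- two-dimensional spheres, where $\alpha(3,n)=\lceil n/4\rceil$ (see [CN]).

Chudnovsky and Nevo [CN] conjectured that the growth is linear in every dimension. For $d\ge4$ they proved a lower bound of order $n^{1/(d-2)}$ and a linear upper bound. We know of no sublinear upper bound in the literature. We show that for $d\geq 4$ and large $n$
$$\tfrac14\,n^{1/\lfloor d/2\rfloor}\ \le\ \alpha(d,n)\ \le\ \sqrt n\,\exp\left(C\sqrt{\log n\,\log\log n}\right),$$
where $C$ is an absolute constant. Thus the conjecture fails in all the open dimensions, and both $\alpha(4,n)$ and $\alpha(5,n)$ equal $n^{1/2+o(1)}$.

The starting point is the device by which Gal [Ga] disproved the Real Root Conjecture. He subdivides one well chosen edge many times. The sphere stays flag and convex, while the new vertices come to outweigh all the others. We do this to many edges at once. Two opposite edges of a tetrahedron then turn into two completely joined paths, and a suitable pattern of such joins leaves no room for a large stable set.

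Section 1 collects the tools: edge subdivision, and a way of completing a flag complex to a flag sphere with few new vertices. Section 2.1 states the conjecture and discusses earlier work. The lower bound is proved in Section 2.2, and the convex counterexamples are given in Section 2.3. Section 3 is devoted to the upper bound, and closes with a consequence for chromatic numbers and with what remains open.

## 1. Preliminaries

### 1.1 Flag complexes

**Definition 1.1.1.** A simplicial complex is *flag* if every clique of its one-skeleton is a simplex. A subcomplex $L\subset K$ is *full* if it contains every simplex of $K$ whose vertices lie in $L$. A path which is a full subcomplex is called *induced*.

In a flag complex the link of a simplex is full. We write $X*Y$ for the join, and call a sphere *convex* if it is the boundary complex of a simplicial polytope.

*Remark 1.1.2.* The suspension of a flag (convex) sphere is a flag (convex) sphere with two more vertices and the same $\alpha$. So upper bounds need only be proved for $S^3$.

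### 1.2 Edge subdivision

Let $\mathrm{Sub}_\eta(X)$ be the complex obtained from $X$ by putting a new vertex in the middle of the edge $\eta$ and cutting in two every simplex that contains $\eta$.

**Proposition 1.2.1** [Ga, Section 2.4]. *If $X$ is flag, so is $\mathrm{Sub}_\eta(X)$. If $X$ is a convex sphere, so is $\mathrm{Sub}_\eta(X)$.*

By repeating the operation on the pieces of $\eta$, one turns $\eta$ into a path of any length.

**Lemma 1.2.2.**

1. *$\alpha(\mathrm{Sub}_\eta(X))\le\alpha(X)+1$.*
2. *Suppose that disjoint edges $\eta,\eta'$ span a tetrahedron and are subdivided into paths $P,P'$. Then the tetrahedron becomes $P*P'$. In particular a stable set misses $P$ or $P'$.*

*Proof:* A stable set of $\mathrm{Sub}_\eta(X)$ which contains the new vertex contains neither end of $\eta$. So any stable set of $\mathrm{Sub}_\eta(X)$ becomes a stable set of $X$ after deleting at most one vertex. Part (2) follows from the definition. □

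### 1.3 Completing a flag complex

Let $Y$ be a finite regular cell complex, and let $K\subset Y$ be a subcomplex which is simplicial and flag. A cell of $Y$ is *free* if it is not in $K$. The *trace* of a cell is the intersection of its closure with $K$.

**Lemma 1.3.1.** *Assume that the trace of every free cell is full in $K$. Then $Y$ has a flag triangulation $X$ which contains $K$ as a full subcomplex and has exactly one further vertex for each free cell.*

*Proof:* Take the derived subdivision relative to $K$. That is, in order of increasing dimension, replace each free cell $\sigma$ by the cone with apex $\hat\sigma$ over its boundary. The simplices of $X$ are those of $K$ and the sets $\tau\cup\{\hat\sigma_1,\dots,\hat\sigma_l\}$, where $\sigma_1<\dots<\sigma_l$ are free cells and $\tau$ is a possibly empty simplex of the trace of $\sigma_1$.

Consider a clique of $X$. Its new vertices come from a chain $\sigma_1<\dots<\sigma_l$. Its old vertices form a simplex $\tau$ of $K$, as $K$ is flag. If $l\ge1$, they lie in the closure of $\sigma_1$, and by fullness so does $\tau$. Hence the clique is a simplex. □

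*Remark 1.3.2.* If $Y$ is simplicial, the assumption holds automatically, and $X$ arises by stellar subdivisions at the free simplices, taken in order of decreasing dimension. So $X$ is convex if $Y$ is.

In Section 3 the complex $K$ will be very large, and the traces of the free cells will not be full. The next proposition repairs this at a cost which does not depend on the size of $K$.

**Definition 1.3.3.** A *side* is an induced path of $K$ or a free edge. A *patch* is a full subcomplex of $K$ homeomorphic to a two-dimensional disc.

**Proposition 1.3.4.** *Let $Y$ be a regular cell decomposition of $S^3$, all of whose vertices belong to the flag simplicial subcomplex $K$. Assume that*

1. *for each free 3-cell, the triangles of $K$ on its boundary are partitioned into patches;*
2. *the boundary of each of these patches, and of each free 2-cell, is cut into sides.*

*Let $s$ be the total number of sides, counted with multiplicity. Then $K$ is a full subcomplex of a flag triangulation of $S^3$ with $O(s)$ further vertices.*

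*Proof:* Bisect every free edge, and regard the halves as sides. Join an interior point of each free 2-cell to the ends of its sides. This cuts the cell into sectors, one for each side; regard the new edges as sides as well. Now the trace of any free cell of dimension at most two is empty, a vertex, or an induced path. The number of sides, and of such cells, is $O(s)$.

Let $U$ be a free 3-cell. The sphere $\partial U$ is tiled by patches and sectors. Mark the ends of all their sides, and all points where three or more tiles meet. By Euler's formula the number of points of the second kind is at most twice the number of tiles. We get a regular cell decomposition $\Gamma$ of $\partial U$, whose vertices are the marked points and whose 2-cells are the tiles. Each edge of $\Gamma$ lies in a side, so every closed cell of $\Gamma$ meets $K$ in a full subcomplex.

Write the closure of $U$ as the union of a collar $\partial U\times[0,1]$ and an inner ball, with $\partial U=\partial U\times\{0\}$. Replace $U$ by the inner ball and the cells $\sigma\times(0,1)$ and $\sigma\times\{1\}$, where $\sigma\in\Gamma$. The trace of $\sigma\times(0,1)$ is $\bar\sigma\cap K$, and the other new cells have empty trace.

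Do this for every $U$. A sector lies on only two 3-cells, so there are $O(s)$ free cells altogether. Lemma 1.3.1 applies. □

## 2. Stable Sets

### 2.1 The Conjecture

**The Chudnovsky–Nevo Conjecture** [CN]. *For $d\ge2$ and $n\ge2d$,*
$$\alpha(d,n)=\left\lceil\frac{n+d-3}{2(d-1)}\right\rceil .$$

For $d=3$ this rests on the Four Colour Theorem. For $d=4$ it predicts that a flag 3-sphere has a stable set containing more than a sixth of its vertices.

The closest earlier work is that of Newman [Ne]. He placed triangle-free Ramsey graphs inside flag 3-spheres, and obtained chromatic number of order $n^{1/4}$ up to logarithmic factors. We use such graphs in the same way in Section 2.3. A subgraph of large chromatic number does not by itself control $\alpha$, because the vertices added to complete the sphere may contain a large stable set.

*Remark 2.1.1.* A second conjecture of [CN] concerns the *maximum* of $\alpha(X)$ over flag spheres with $n$ vertices. It was recently disproved by Shah [Sh].

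### 2.2 A lower bound

**Theorem 2.2.1.** *If $d\ge4$ and $X$ is a flag triangulation of $S^{d-1}$ with $n$ vertices, then $\alpha(X)\ge\frac14n^{1/\lfloor d/2\rfloor}$.*

*Proof:* Put $k=\lfloor d/2\rfloor$ and $\alpha=\alpha(X)\ge2$. Let $f_j$ be the number of simplices with $j$ vertices. The link of such a simplex has on average $\rho_j=(j+1)f_{j+1}/f_j$ vertices. In particular $\rho_0=n$.

We count edges in links, in the manner of Moon and Moser [MM]. Links are full, so by Turán's theorem a link with $m$ vertices has at least $(m^2/\alpha-m)/2$ edges. Summing over the simplices with $j$ vertices and using convexity, we get
$$\rho_{j+1}\rho_jf_j=(j+2)(j+1)f_{j+2}\ge f_j\left(\rho_j^2/\alpha-\rho_j\right).$$
Thus $\rho_j\le\alpha(\rho_{j+1}+1)$ for $j<k$, and so $n\le\alpha^k(\rho_k+2)$.

Recall that $f_j=\sum_{i\le j}\binom{d-i}{j-i}h_i$, and that for a sphere $h_i=h_{d-i}\ge0$ [St, Ch. II]. For $i\le k$ we have
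$$\binom{d-i}{k+1-i}\le(d-k)\binom{d-i}{k-i}\le (k+1)\binom{d-i}{k-i}.$$
Also $h_{k+1}=h_{d-k-1}\le f_k$. Therefore $f_{k+1}\le(k+2)f_k$, that is, $\rho_k\le(k+1)(k+2)$. Finally, $(k+1)(k+2)+2\le4^k$ for $k\ge2$. □

### 2.3 Convex counterexamples

**Theorem 2.3.1.** *For $d\geq4$ and all large $n$ there is a convex flag triangulation $X$ of $S^{d-1}$ with $n$ vertices and $\alpha(X)=O\left(n^{4/5}(\log n)^{2/5}\right)$.*

*Proof:* By Remark 1.1.2 we may take $d=4$. Put $m=\lceil n^{2/5}(\log n)^{1/5}\rceil$. By a theorem of Kim [Ki] there is a triangle-free graph $H$ on $\{1,\dots,m\}$ with $\alpha(H)=O(\sqrt{m\log m})$.

Let $Y$ be the boundary of the cyclic 4-polytope with vertices $1,\dots,2m$. It has $O(m^2)$ faces. By Gale's evenness condition [Zi, Thm. 0.7], any two of the edges $\eta_i=\{2i-1,2i\}$ span a tetrahedron. Let $K\subset Y$ be the union of the edges $\eta_i$ and the tetrahedra $\eta_i*\eta_j$ with $ij\in H$. Since $H$ has no triangles, $K$ is flag. Lemma 1.3.1 and Remark 1.3.2 give a convex flag sphere $X_0\supset K$ with $O(m^2)$ vertices.

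Now subdivide the edges $\eta_i$ until there are $n$ vertices, putting at most $\lceil n/m\rceil$ new vertices on each. By Proposition 1.2.1 the resulting sphere $X$ is flag and convex.

Take a stable set of $X$. By Lemma 1.2.2(2), the indices $i$ for which it contains a new vertex on $\eta_i$ form a stable set of $H$. Hence
$$\alpha(X)\le O(m^2)+\alpha(H)\lceil n/m\rceil=O\left(n^{4/5}(\log n)^{2/5}\right).\qquad\square$$

This already disproves the conjecture for every $d\ge4$.

## 3. The Square Root Bound

### 3.1 The statement

**Theorem 3.1.1.** *There is a constant $C$ such that, for all large $n$, some flag triangulation $X$ of $S^3$ with $n$ vertices has*
$$\alpha(X)\le\sqrt n\,\exp\left(C\sqrt{\log n\,\log\log n}\right).$$

In Section 2.3 every vertex lay on a single subdivided edge, so a stable set could take half of such a path at once. We keep the joins $P*P'$, but now each vertex is to lie on about $\log n$ of the paths. We construct a flag complex $K$ of this kind (Sections 3.2 and 3.3), bound its stable sets (Section 3.4), and complete it to a sphere with $n^{1/2+o(1)}$ further vertices (Section 3.5).

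The graph behind $K$ combines two known ideas. One is the triangle-free system of lines which Ruzsa and Szemerédi [RS] obtained from Behrend's sets. The other is the replacement of each line by a random complete bipartite graph, as in [DR] and [Co]. Our task is to fit such a graph into a flag sphere. We need the following form of Behrend's construction [Be].

**Lemma 3.1.2.** *Let $T\ge2$ and $M\ge T^2$ be integers. There is a set $B\subset\{0,\dots,M-1\}$ with*
$$\#B\ge M\exp\left(-8\sqrt{\log M\log T}\right)$$
*in which $pb+p'b'=(p+p')b''$, with positive integers $p,p'$ satisfying $p+p'\le T$, holds only when $b=b'=b''$.*

*Proof:* Put $h=\lceil\sqrt{\log M/\log T}\rceil$ and $q=\lfloor M^{1/h}/T\rfloor\ge1$. Some sphere centred at the origin contains at least $q^h/(hq^2)$ points of $\{0,\dots,q-1\}^h$. Read these points as $h$-digit numbers in base $Tq$, and let $B$ be the resulting set.

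There are no carries in the equation, so it holds for the points themselves. Since they lie on a sphere, they coincide. The size of $B$ is at least $M(2T)^{-h}M^{-2/h}/h$, which gives the stated bound. □

### 3.2 The complex $K$

**Rows.** Fix a positive integer $\tau$ and put $t=18\tau$. Fix $M\ge t^4$, and let $b_1<\dots<b_r$ be the set given by Lemma 3.1.2 for $T=t^2$. Fix an integer $N$ with
$$N\ge108\,t^2M,\qquad 2trN\le2^\tau .\tag{3.2.1}$$

Take $t$ *left families* and $t$ *right families*, each kind indexed by $\mathbb Z/t$. For every family $a$ and every *level* $j\in\{1,\dots,r\}$ take a path with vertices $(a,j,x)$, $1\le x\le N$, and call it a *row*. The set $V$ of all these vertices has $2trN$ elements. A vertex is *inner* if $5\le x\le N-4$.

**Layers.** A *layer* is a pair consisting of a left family and a right family. Number the layers $1,\dots,t^2$. Layer $i$ has its own coordinate
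$$c_i(a,j,x)=x+54\,i\,b_j .$$

Fix a bijection from $\mathbb Z/18$ to $\{\text{left},\text{right}\}\times\mathbb Z/9$. Applied to the sum of the indices of the two families of layer $i$, it singles out one of these families and a residue $\varrho_i$. An inner vertex is *active* in layer $i$ if it belongs to that family and $x\equiv\varrho_i \pmod 9$. Every inner vertex is active in exactly $\tau$ layers.

Whenever $v$ is active in layer $i$, choose $\varepsilon_i(v)\in\{0,1\}$. These choices are arbitrary until Section 3.4.

We now fix a layer $i$, write $c=c_i$, and build a complex $K_i$. List the rows of its two families as $R_1,\dots,R_{2r}$, by increasing level, with the left row first at each level. Vertices of $R_k$ have *height* $k$. We picture $c$ as increasing from left to right.

**Columns.** Let $w\equiv\varrho_i\pmod 9$. The rows that contain an inner vertex with $c=w$ form the *band* $w$, provided there are any. The following facts are immediate, the last one by (3.2.1).

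- A band consists of at least two consecutive rows.
- The bands containing a given row are indexed by successive terms of the progression $\varrho_i+9\mathbb Z$.
- There are at most $N$ bands, and any two consecutive rows lie in a common one.

The band $w$ carries six paths $\pi_1,\dots,\pi_6$, called *columns*. Each has one vertex in every row of the band. In a given row, let $v$ be the vertex with $c=w$. Put $\varepsilon=\varepsilon_i(v)$ if $v$ is active, and $\varepsilon=0$ otherwise. The column $\pi_s$ passes through the vertex with
$$c=w+s-2-3\varepsilon .$$
So an active vertex lies on $\pi_2$ if $\varepsilon=0$, and on $\pi_5$ if $\varepsilon=1$. Since $|c-w|\le4$ on these columns, all columns of the layer are disjoint. They occur in the same left to right order in every row.

**The sheet.** Consider two successive column edges between $R_k$ and $R_{k+1}$. Together with pieces $l_0,\dots,l_p$ of $R_k$ and $u_0,\dots,u_q$ of $R_{k+1}$, both read from the left, they bound a polygon. Triangulate it by joining $l_0$ to every $u_s$, and $u_q$ to every $l_s$.

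The union of these polygons for a fixed $k$ is a *strip*. The union of the polygons between two fixed successive columns is a *ladder*. Strips and ladders are discs. The rows and the strips together form the *sheet*, whose triangles are partitioned both by the strips and by the ladders.

We record a consequence of the triangulation rule. Let a column pass through $z_k,z_{k+1}$ at heights $k,k+1$. The neighbours of $z_k$ at height $k+1$ lie weakly to the right of $z_{k+1}$. The neighbours of $z_{k+1}$ at height $k$ lie weakly to the left of $z_k$. Hence:

(3.2.2) *Two vertices of a column whose heights differ by two have only one common neighbour in the sheet, namely the vertex of the column between them.*

**Flaps and fins.** In a given band, let $P$ be the sequence of active vertices on $\pi_2$ with $c=w$, and $P'$ the sequence of those on $\pi_5$, both ordered by height. All of them belong to one family and lie in distinct rows, so their heights differ by at least two. Call the band *rich* if $P$ and $P'$ have at least two vertices each.

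In a rich band, join successive vertices of $P$ by a new edge. This edge and the part of $\pi_2$ between its ends bound a polygon. Triangulate it without new vertices, and call it a *flap*. Do the same for $P'$ and $\pi_5$. Now $P$ and $P'$ are paths. Finally add the three-dimensional ball $P*P'$, called the *fin* of the band.

Let $K_i$ be the union of the sheet, the flaps and the fins, and put $K=\bigcup_iK_i$. Its vertex set is $V$. By construction:

(3.2.3) *The coordinate $c_i$ varies by at most $17$ on any simplex, ladder or fin of $K_i$, and on any ladder together with the flaps of its two columns.*

### 3.3 Flagness

**Lemma 3.3.1.** *Each $K_i$ is flag.*

*Proof:* Besides the edges of the sheet, $K_i$ has *chords*, which join non-consecutive vertices of a column within a flap, and *cross edges*, which join $P$ to $P'$.

Suppose that a clique contains a cross edge $uv$, with $u\in P$ and $v\in P'$. A neighbour of $u$ belongs to $P'$ or lies weakly between $\pi_1$ and $\pi_3$. A neighbour of $v$ belongs to $P$ or lies weakly between $\pi_4$ and $\pi_6$. So the clique is contained in $P\cup P'$. Both paths are induced, since a chord stays within one flap. Hence the clique is a simplex of the fin.

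Suppose that it contains no cross edge, but contains a chord $uv$ of a column $\pi$. A vertex of the clique outside $\pi$ would be joined to both $u$ and $v$ in the sheet, contrary to (3.2.2). So the clique lies on $\pi$, and therefore in one flap. A flap is a polygon triangulated without interior vertices, and such a complex is flag.

Any remaining clique lies in two consecutive rows of the sheet. It is a simplex for the same reason, applied to the strip. □

**Lemma 3.3.2.** *An edge of $K$ which joins different rows belongs to only one $K_i$. An edge $uv$ of $K$ with both ends in $K_l$ belongs to $K_l$ in each of the following cases:*

1. *$u$ and $v$ lie in the same row;*
2. *$u$ and $v$ lie in different families;*
3. *$|c_l(u)-c_l(v)|\le34$.*

*Proof:* The only edges of $K$ within a row are those of the row itself. Two different families lie in at most one common layer. It remains to consider $uv\in K_i$ with ends in one family, at levels $j\ne j'$. If $|c_l(u)-c_l(v)|\le34$, then (3.2.3) gives
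$$54\,|i-l|\,|b_j-b_{j'}|\le17+34<54 .$$
So $i=l$. This proves both assertions. □

**Proposition 3.3.3.** *The complex $K$ is flag.*

*Proof:* We first show that the edges of any 3-clique $\{u,v,z\}$ lie in a single $K_l$. By (3.2.3) and Lemma 3.3.2(3), it is enough to find two of them in the same $K_l$.

Edges between different families join a left family to a right one, so the clique meets at most two families. If it meets two, then two of its edges run between them, and both belong to the layer they form. If it meets one family and contains an edge of a row, this edge belongs to the layer of either other edge.

So assume that $u,v,z$ lie in one family, at distinct levels, and let $b,b',b''$ be the corresponding elements of $B$. Suppose that $uv\in K_i$, $vz\in K_j$ and $zu\in K_l$, with $i,j,l$ distinct. The sum
$$\bigl(c_i(u)-c_i(v)\bigr)+\bigl(c_j(v)-c_j(z)\bigr)+\bigl(c_l(z)-c_l(u)\bigr)$$
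has absolute value at most $51$. On the other hand it equals
$$54\bigl((i-l)b+(j-i)b'+(l-j)b''\bigr).$$
So the last bracket vanishes. Its coefficients are nonzero, add up to zero, and are less than $t^2$ in absolute value. This contradicts Lemma 3.1.2.

Now take any clique. If it lies in one row, it is a simplex. Otherwise it contains an edge $uv$ joining different rows, and this edge lies in a unique $K_l$. By the above, every other vertex of the clique is joined to $u$ in $K_l$. So $c_l$ varies by at most $34$ on the clique, and all its edges are in $K_l$. Lemma 3.3.1 finishes the proof. □

**Lemma 3.3.4.** *The following are patches of $K$, and the boundary of each consists of at most six induced paths:*

1. *a strip;*
2. *a ladder together with the flaps, if any, of its two columns;*
3. *a face of a fin, that is, the join of one of the paths $P,P'$ with an end vertex of the other.*

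*Proof:* Each of these is a disc. For (2), note that at most one of the two columns has flaps, and that such a column has the same rows as both of its neighbours. So the flaps are glued to the ladder along arcs of its boundary.

Let the disc come from layer $l$. By Lemma 3.3.2 and (3.2.3), every edge of $K$ between its vertices belongs to $K_l$. Since $K_l$ is flag, it suffices to check fullness in $K_l$.

The heights in a strip differ by at most one, so its vertices span no chord and no cross edge. A disc of type (2) meets at most one of the columns $\pi_2,\pi_5$ of rich bands. Its vertices therefore span no cross edge, and the sheet and flap simplices they span belong to it. Case (3) holds because $P$ and $P'$ are induced.

The boundaries consist of pieces of rows, chordless pieces of columns, the paths $P$ and $P'$, and single edges. The same check shows that these are induced. The largest number occurs in (2): two pieces of rows, one whole column, the path $P$ or $P'$, and the two end pieces of its column. □

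### 3.4 Stable sets of $K$

Let $F$ be the number of bands in all the layers together. Then $4\le F\le t^2N$.

**Proposition 3.4.1.** *The values $\varepsilon_i(v)$ can be chosen so that $\alpha(K)\le2F+16\,tr$.*

*Proof:* Choose them independently and uniformly at random. The set of bands does not depend on this choice.

Let $\varphi$ be a function from the set of all bands to $\{0,1\}$. Let $V_\varphi$ be the set of inner vertices $v$ such that, in every layer $i$ in which $v$ is active, $\varepsilon_i(v)$ equals the value of $\varphi$ on the band $c_i(v)$ of that layer. The events $v\in V_\varphi$ are independent. Each has probability $2^{-\tau}\le1/\#V$, by (3.2.1). Therefore
$$\Pr\left(\#V_\varphi\ge F\right)\le\binom{\#V}{F}(\#V)^{-F}\le\frac1{F!}<2^{-F}.$$
There are $2^F$ functions $\varphi$. So for some choice we have $\#V_\varphi<F$ for all of them. Fix such a choice.

Let $I$ be a stable set of $K$. In each band, one of $P,P'$ contains at most one vertex of $I$. In a rich band this is because $P$ and $P'$ are completely joined, and in any other band it is because one of them has at most one vertex. Delete that vertex from $I$, and let $\varphi$ take the value of $\varepsilon$ that corresponds to the other sequence. Delete also the $16\,tr$ vertices which are not inner. What is left of $I$ lies in $V_\varphi$. □

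### 3.5 Completing $K$ to a sphere

**Proposition 3.5.1.** *The complex $K$ is a full subcomplex of a flag triangulation of $S^3$ with at most $C_1t^3N$ further vertices, where $C_1$ is an absolute constant.*

*Proof:* We construct a cell decomposition to which Proposition 1.3.4 applies.

*Rows.* Place all the rows as disjoint arcs on a circle $Z$, ordered by level. Within a level, put the left families before the right ones. Let $x$ increase along $Z$ in the left rows, and decrease in the right rows. The gaps between the rows are free edges.

Write $S^3=Z*Z'$, where $Z'$ is a polygon with $2t^2$ vertices. The joins of $Z$ with the vertices of $Z'$ are discs, called *pages*. The joins with the edges of $Z'$ are balls, called *wedges*, each bounded by two pages. Assign every second wedge to a layer. Then each layer has two pages of its own.

*Strips.* The rows $R_1,\dots,R_{2r}$ of a layer occur on $Z$ in this order, with alternating directions. So the leftmost and the rightmost column edge between $R_k$ and $R_{k+1}$ can be drawn as two disjoint arcs in a page. Identify the region between them with the strip.

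Use one page of the layer for odd $k$, and the other for even $k$. Strips in the same page are then disjoint. The remaining regions of the pages are free 2-cells. The sheet of the layer now lies in the boundary sphere of its wedge.

*Flaps and fins.* In a rich band, the three ladders between $\pi_2$ and $\pi_5$ form a disc in this sphere. Push a copy of the disc into the wedge, keeping its boundary fixed. The copy cuts off a ball, which we call a *tunnel*. Copies coming from different bands can be taken disjoint, and the rest of the wedge is still a ball.

Inside the copy draw the flaps along $\pi_2$ and along $\pi_5$. Draw also the edge joining the first vertices of $P$ and $P'$, and the edge joining their last vertices. The copy is now divided into the flaps, a middle disc $Q$ bounded by $P$, $P'$ and these two edges, and two end discs. The end discs are free 2-cells.

The curve $\partial Q$ divides the boundary of the ball $P*P'$ into two discs, each consisting of two of its four faces. So we can thicken $Q$ to a ball, keeping $\partial Q$ fixed, and identify this ball with the fin.

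By the first assertion of Lemma 3.3.2, no simplex of $K$ has been drawn twice. We have obtained a regular cell decomposition of $S^3$ with vertex set $V$, which contains $K$. Its free 3-cells are of three kinds, and the triangles of $K$ on their boundaries are partitioned into the patches of Lemma 3.3.4 as follows.

- For a wedge not assigned to a layer, take the strips in its two pages.
- For a tunnel, take its three ladders, the outer two with their flaps, and two faces of the fin.
- For the rest of the wedge of a layer, take the ladders which are in no tunnel, with their flaps, and the other two faces of each fin.

It remains to count sides. The free 2-cells of a page are bounded by pieces of rows, column edges and free edges, $O(tr)$ in all. An end disc has at most four sides: a piece of a row, two chordless pieces of columns, and an edge. There are fewer than $2t^2r$ strips, and each band contributes boundedly many other patches. Since $r\le M\le N$, the total is
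$$O(t^3r+F)=O(t^3N).\qquad\square$$

*Proof of Theorem 3.1.1:* Given a large $n$, put $\tau=\lceil\log_2n\rceil$, $t=18\tau$ and $M=\lfloor\sqrt n/t^2\rfloor$. Then $M\ge t^4$, so $r$ is defined. Put
$$N=\left\lfloor\frac{n}{2tr+C_1t^3}\right\rfloor .$$
Since $r\le M$, the denominator is at most $3\sqrt n/t$ for large $n$. Hence $N\ge108\sqrt n\geq 108\,t^2M$. Also $2trN\le n\le2^\tau$. So (3.2.1) holds.

Take $K$ as in Proposition 3.4.1 and complete it by Proposition 3.5.1. The resulting flag sphere has at most $n$ vertices. Subdivide edges until it has exactly $n$, and call the result $X$. By Proposition 1.2.1, $X$ is flag.

Every vertex outside $V$ raises $\alpha$ by at most one. For the vertices added by subdivision this is Lemma 1.2.2(1). By the choice of $N$, there are $O(t^3N)$ vertices outside $V$. Therefore
$$\alpha(X)\le2F+16\,tr+O(t^3N)=O(t^3N).$$
Finally, by Lemma 3.1.2,
$$N\le\frac nr\le\frac nM\exp\left(8\sqrt{\log M\,\log t^2}\right),$$
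and $n/M=O(t^2\sqrt n)$ with $t=O(\log n)$. □

### 3.6 Consequences

**Corollary 3.6.1.** *For each $d\ge4$ one has $\alpha(d,n)\le n^{1/2+o(1)}$. For $d=4$ and $d=5$ one has $\alpha(d,n)=n^{1/2+o(1)}$.*

*Proof:* Combine Theorem 3.1.1, Remark 1.1.2 and Theorem 2.2.1. □

We also obtain the right exponent in the colouring problem studied in [Ne].

**Corollary 3.6.2.** *The largest chromatic number of the one-skeleton of a flag triangulation of $S^3$ with $n$ vertices is $n^{1/2+o(1)}$.*

*Proof:* The chromatic number is at least $n/\alpha(X)$, so Theorem 3.1.1 gives the lower bound.

The upper bound is a standard argument. Take any $m$ vertices. If one of them has at least $\sqrt m$ neighbours among the others, these neighbours span a planar graph, which has a stable set of size at least $\sqrt m/4$. Otherwise the greedy algorithm finds a stable set of at least that size. Removing stable sets one after another uses $O(\sqrt n)$ colours. □

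Two things are not decided here. For $d\ge6$ our bounds only place the exponent between $1/\lfloor d/2\rfloor$ and $1/2$. Also, we do not know whether the spheres of Theorem 3.1.1 are convex, so for convex 3-spheres the exponent lies between $1/2$ and $4/5$.

**Question 3.6.3.** *Is $\alpha(d,n)=n^{1/\lfloor d/2\rfloor+o(1)}$ for every $d$? Can this be attained by convex spheres?*
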